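# Short proofs for the boundary dynamics of unbounded Fatou components, and a counterexample on cluster sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jové and Fagella proved that, for a strongly postsingularly separated Fatou component from which infinity is accessible, all periodic boundary points are accessible. They also proved that periodic and escaping points are dense in the boundary if the component is recurrent. We derive the full version of this theorem from two short lemmas, and we give a short proof of their theorem on singularities of the associated inner function. Their assertion that each cluster set has at most two components in $\mathbb C$ turns out to be false: it fails for $\exp(3e^{2z}-6e^z)$. We prove a corrected version.

## 1. Results

Throughout, $f$ is a transcendental entire function and $U$ is an invariant Fatou component from which $\infty$ is accessible. Closures and boundaries are taken in $\mathbb C$. The postsingular set $P$ is the closure of the forward orbits of the singular values.

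By a theorem of Baker, $U$ is simply connected. Let $\varphi:\mathbb D\to U$ be a Riemann map, and put $g=\varphi^{-1}\circ f\circ\varphi$ and $\mathbb T=\partial\mathbb D$. A star denotes radial limits, and $Cl(\varphi,\xi)\subset\widehat{\mathbb C}$ is the cluster set of $\varphi$ at $\xi$. Write
$$\Theta=\{\xi\in\mathbb T:\varphi^*(\xi)=\infty\},\qquad X_\xi=Cl(\varphi,\xi)\cap\mathbb C .$$

Following Jové and Fagella [JF], we call $U$

- *ergodic* if every Borel set $A\subset\mathbb T$ with $(g^*)^{-1}(A)=A$ has zero or full Lebesgue measure;
- *recurrent* if almost every point of every Borel set $A\subset \mathbb T$ returns to $A$ infinitely often under $g^*$;
- *postsingularly separated* (PS) if there is a domain $V$ with $\overline V\subset U$ and $P\cap U\subset V$;
- *strongly postsingularly separated* (SPS) if, in addition, $P\cap\Omega\subset V$ for some simply connected domain $\Omega\supset\overline U$.

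The main dynamical theorem of [JF] is their Theorem D. Its general version reads as follows.

**Theorem 1.** *Let $U$ be SPS.*

*(a) Every periodic point in $\partial U$ is accessible from $U$.*

*(b) If a component $C$ of $\partial U$ contains a periodic point, then all other points of $C$ escape to $\infty$.*

*(c) If $U$ is recurrent, then periodic points and escaping points are both dense in $\partial U$.*

The next statement contains the general version of [JF, Theorem C].

**Theorem 2.** *Let $U$ be PS.*

*(a) If $\xi\in\mathbb T\setminus\Theta$, then $g$ continues analytically across $\xi$, and $g(\xi)\notin\Theta$. Hence the singularities of all iterates $g^n$ lie in $\Theta$, which has measure zero.*

*(b) Every $\eta\in\mathbb T\setminus\Theta$ has a neighbourhood on which all branches of all $g^{-n}$ are defined.*

*(c) Suppose $\xi$ is a singularity of $g$ and $g^*(\xi)$ exists. Then either $g^*(\xi)\in\Theta$, or $g^*(\xi)\in\mathbb D$ and $\varphi(g^*(\xi))$ is an asymptotic value of $f$.*

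Theorem A of [JF] makes three assertions for ergodic $U$: the sets $X_\xi$ partition $\partial U$; each has at most two components; and a disconnected $X_\xi$ forces $\xi\in\Theta$. **The last two assertions are false**, so that theorem cannot be proved as stated.

**Theorem 3.** *The function $f(z)=\exp(3e^{2z}-6e^z)$ has an invariant attracting basin $U$ that is ergodic and from which $\infty$ is accessible. For a suitable Riemann map, $p'=\varphi^*(-1)$ is a finite real number and*
$$X_{-1}=(-\infty,p']\ \cup\ (\mathbb R+\pi i)\ \cup\ (\mathbb R-\pi i).$$

The statement becomes true if components are replaced by quasi-components of $\partial U$. Two points lie in the same *quasi-component* if no partition of $\partial U$ into two closed sets separates them.

**Theorem 4.** *Let $U$ be ergodic.*

*(a) $\partial U$ is the disjoint union of the sets $X_\xi$, and $\varphi^{-1}$ extends to a continuous map $\psi:\overline U\to\overline{\mathbb D}$.*

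*(b) Each $X_\xi$ is a union of at most two quasi-components of $\partial U$, and of at most one if $\xi\notin\Theta$.*

*(c) ([JF, Corollary B]) If $U$ is a Siegel disc, then $\partial U$ contains no periodic point.*

### Previous work and what is new

For attracting and parabolic basins of rational maps, density of periodic boundary points is due to Przytycki and Zdunik [PZ]. The simplest earlier proof of Theorem 1 that I know is the one in [JF]. It uses the hyperbolic metric of $\mathbb C\setminus P$, a second hyperbolic domain constructed for (b), the density of almost every boundary orbit, and a count of visits to a region of strict contraction.

Later papers obtain periodic boundary points under other hypotheses, or with bounds on the period. They use further tools: distortion estimates for inner functions [J1, J3], Pesin theory [J2], and a finer analysis of doubly parabolic inner functions [JP].

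The contributions here are these.

- All three parts of Theorem 1 follow from one pull-back lemma, which rests on Koebe's theorems. No hyperbolic metric, ergodicity, dense orbit or visit count is needed. Recurrence is used once, straight from its definition.
- Theorem 2(a) is reduced to the connectedness of one preimage. The proof in [JF] uses their Proposition 3.10, which Theorem 3 refutes; ours is independent of it.
- Theorem 3 and the corrected statement 4(b) are, to my knowledge, new.

Several ideas are borrowed. The shrinking of inverse branches goes back to Fatou, and closing a returning orbit by an inverse branch is as in [PZ]. The domains $W$ in §3, the concatenation of pulled-back arcs, and the separation by two radii in §5 appear in [JF]. Connected preimages of the kind used in §4 occur in [BFR]. Lemma 8 is due to Baker–Domínguez [BD] and Bargmann [Ba]; we include a direct proof.

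No result of [JF] is used. We do not treat the separate parabolic variants in [JF, §8].

## 2. Classical facts

See [Be] for (F1) and (F2), [Po] for (F3)–(F5), and [Ga, §II.6] for (F6). Theorem 1 needs only (F1)–(F4).

**(F1)** If $W$ is a simply connected domain disjoint from $P$, then $f^n$ maps each component of $f^{-n}(W)$ conformally onto $W$.

**(F2)** The Fatou and Julia sets are completely invariant, so $f(\partial U)\subset\partial U$. No subsequence of $(f^n)$ is uniformly bounded on an open disc that meets the Julia set.

**(F3)** (Lindelöf) If a curve in $U$ lands at $v\in\partial U\cup\{\infty\}$, then its preimage under $\varphi$ lands at a point $\xi\in\mathbb T$, and $\varphi^*(\xi)=v$.

**(F4)** The limit $\varphi^*$ exists and is finite almost everywhere. For each open disc $B$ meeting $\partial U$, the set $\{\xi:\varphi^*(\xi)\in B\}$ has positive measure.

**(F5)** ([Po, Theorems 2.15 and 2.16]) Let $z$ be a limit point of $\varphi(r\xi)$ as $r\to1$. Then there are crosscuts $\sigma_k$ of $\mathbb D$, cutting off a basis of neighbourhoods $N_k$ of $\xi$ in $\mathbb D$, such that $\varphi(\sigma_k)\to z$ uniformly.

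**(F6)** An inner function that omits a nonempty open subset of $\mathbb D$ near $\xi\in\mathbb T$ continues analytically across $\xi$. At any point of $\mathbb T$ across which it continues, it is locally conformal and preserves each side of $\mathbb T$ and the orientation of $\mathbb T$.

If $\varphi^*(\xi)$ is finite, then (F3), applied to the curve $r\mapsto f(\varphi(r\xi))$, gives
$$g^*(\xi)\in\mathbb T,\qquad \varphi^*(g^*(\xi))=f(\varphi^*(\xi)).\tag{1}$$
The same argument for $f^n$, together with (F4), shows that every $g^n$ is inner.

## 3. Proof of Theorem 1

**Lemma 5.** *Let $K\subset Q\subset\Omega\subset\mathbb C$, where $K$ is closed, connected and unbounded, $Q$ is a domain, and $\Omega$ is a simply connected domain. Then every component $W$ of $\Omega\setminus K$ is simply connected, and $W\cap Q$ is connected.*

*Proof.* The complement of $\Omega\setminus K$ in the sphere is the union of the connected sets $\widehat{\mathbb C}\setminus\Omega$ and $K\cup\{\infty\}$, which meet. So it is connected, and $W$ is simply connected.

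Since $H_1(\Omega)=0$, the Mayer–Vietoris sequence for $\Omega=Q\cup(\Omega\setminus K)$ shows that
$$H_0(Q\setminus K)\to H_0(Q)\oplus H_0(\Omega\setminus K)$$
is injective. Thus any two points of $W\cap Q$ are joined by a path in $Q\setminus K$. This path stays in $W$. ∎

Let $U$ be SPS. Choose a curve $\gamma$ in $U$ from a point of $V$ to $\infty$, and put $K=\overline V\cup\gamma$. Every component of $\partial U$ lies in a component $W$ of $\Omega\setminus K$, and $W\cap P=\emptyset$. By Lemma 5 with $Q=U$, the domain $W$ is simply connected and $W\cap U$ is connected.

**Lemma 6 (pull-back lemma).** *Let $W$ be such a component and let $z\in\partial U$. Suppose that the points $w_n=f^n(z)$, for $n$ in an infinite set $N$, lie in a compact subset of $W$. For $n\in N$, let $F_n$ be the branch of $f^{-n}$ on $W$ with $F_n(w_n)=z$. Then*

*(i) $F_n(W\cap U)\subset U$ and $F_n(W\cap\partial U)\subset\partial U$;*

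*(ii) $F_n\to z$ locally uniformly on $W$ as $n\to\infty$ in $N$.*

*Proof.* The branches exist by (F1).

(i) The set $F_n(W\cap U)$ is connected and lies in the Fatou set. It contains every $u\in U$ close enough to $z$, because $u=F_n(f^n(u))$. So it lies in $U$. By continuity, $F_n(W\cap\partial U)$ lies in $\overline U$. It also lies in the Julia set, hence in $\partial U$.

(ii) Choose $r>0$ with $D(w_n,r)\subset W$ for all $n\in N$. By Koebe's one-quarter theorem, $f^n$ maps the disc $D(z,r|F_n'(w_n)|/4)$ into $D(w_n,r)$. The latter discs are uniformly bounded, so (F2) forces $F_n'(w_n)\to0$. By Koebe's distortion theorem, $F_n'\to0$ locally uniformly on $W$. Since $F_n(w_n)=z$, the claim follows. ∎

For (a) and (b), let $p\in\partial U$ be fixed by $h=f^m$. Let $C$ be the component of $\partial U$ containing $p$, and take $W\supset C$ as above. Let $G_k$ be the branch of $h^{-k}$ on $W$ that fixes $p$. By Lemma 6, $G_k(W\cap U)\subset U$ and $G_k\to p$ locally uniformly on $W$.

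**Proof of (a).** Take a disc $B$ about $p$ with $B\cup h(B)\subset W$. By the identity theorem, $G_k\circ h=G_{k-1}$ on $B$. Pick $w\in B\cap U$ and a path $\alpha$ in $W\cap U$ from $h(w)$ to $w$. The path $G_k(\alpha)$ runs in $U$ from $G_{k-1}(w)$ to $G_k(w)$, and these paths tend uniformly to $p$. Their concatenation lands at $p$. ∎

**Proof of (b).** The set $h^k(C)$ is a connected subset of $\partial U$ containing $p$, so $h^k(C)\subset C\subset W$. Hence $C$ lies in the component $G_k(W)$ of $h^{-k}(W)$, and
$$z=G_k(h^k(z))\qquad\text{for all } z\in C,\ k\ge0.$$
If $(h^k(z))$ has a bounded subsequence, that subsequence lies in a compact subset of the closed set $C\subset W$. The identity then gives $z=p$. So for $z\ne p$ we have $h^k(z)\to\infty$. Since $f$ maps bounded sets to bounded sets, it follows that $f^n(z)\to\infty$. ∎

**Proof of (c).** Let $B$ be an open disc centred on $\partial U$, so small that $\overline B$ lies in one of the domains $W$. By (F4), recurrence and (1), some $z\in B\cap\partial U$ has $f^n(z)\in B$ for infinitely many $n$.

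For large such $n$, Lemma 6(ii) gives $F_n(\overline B)\subset B$ and $|F_n'|\le\frac12$ on $\overline B$. By Lemma 6(i), $F_n$ is therefore a contraction of the compact set $\overline B\cap\partial U$ into itself. Its fixed point $p\in B\cap\partial U$ is periodic under $f$.

Since $U$ is simply connected, $\partial U\cup\{\infty\}$ is a continuum. By the boundary bumping theorem, $p$ lies in a nondegenerate continuum contained in $B\cap\partial U$. By (b), the other points of this continuum escape. ∎

## 4. Proof of Theorem 2

**Lemma 7.** *If $E$ is connected and $\overline E\subset U$, then $\varphi^{-1}(E)$ accumulates on $\mathbb T$ only at points of $\Theta$.*

*Proof.* We may assume $E\neq\emptyset$. If $\xi\notin\Theta$, then $\varphi(r\xi)$ has a finite limit point $z\in\partial U$. Take $\sigma_k$ and $N_k$ from (F5). For large $k$, the connected set $\varphi^{-1}(E)$ misses $\sigma_k$ and has a point outside $N_k$. Hence it misses $N_k$. ∎

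Let $U$ be PS, and put $K=\overline V\cup\gamma$ as before. Let $Q$ be the component containing $K$ of the open set
$$\{z:\operatorname{dist}(z,K)<\operatorname{dist}(z,\mathbb C\setminus U)\}.$$
Then $\overline Q\subset U$. Put $E=U\cap f^{-1}(Q)$. Since $f(\partial U)\subset\partial U$, we have $\overline E\subset U$.

*The set $E$ is connected.* Indeed, each component $W'$ of $U\setminus f^{-1}(K)$ is a component of $f^{-1}(W)$ for some component $W$ of $U\setminus K$. By Lemma 5 with $\Omega=U$, and by (F1), the set $W'\cap E$ is homeomorphic to the connected set $W\cap Q$. Now $U$ is the union of $E$ and the pairwise disjoint open sets $W'$. A partition of $E$ into two nonempty open sets would therefore extend to such a partition of $U$, which is impossible.

**(a)** Let $\xi\notin\Theta$. By Lemma 7, $g$ omits $\varphi^{-1}(Q)$ near $\xi$. By (F6), $g$ continues across $\xi$.

Suppose $g(\xi)\in\Theta$. Pulling back the radius at $g(\xi)$ by the local inverse of $g$ gives a curve in $\mathbb D$ landing at $\xi$, along which $f\circ\varphi\to\infty$. Then $\varphi\to\infty$ along this curve, so $\xi\in\Theta$ by (F3), a contradiction. The last sentence of (a) follows by induction and (F4).

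**(b)** Apply Lemma 7 to $K$. It gives a disc $\Delta\ni\eta$, with boundary orthogonal to $\mathbb T$, such that $\varphi(\Delta\cap\mathbb D)$ misses $P$. By (F1), every branch $G$ of every $g^{-n}$ is defined and univalent on $\Delta\cap\mathbb D$. Since $g^n\circ G=\mathrm{id}$, we have $|G(w)|\to1$ as $|w|\to1$. By Schwarz reflection, $G$ extends to a univalent map $\Delta\to\widehat{\mathbb C}$, whose inverse continues $g^n$.

**(c)** By (a), $\varphi(r\xi)\to\infty$. So if $g^*(\xi)\in\mathbb D$, then $\varphi(g^*(\xi))$ is an asymptotic value of $f$.

Suppose instead that $\eta=g^*(\xi)\in\mathbb T\setminus\Theta$. Then a tail of the radius at $\xi$ lies in $G(\Delta\cap\mathbb D)$ for a single branch $G$ of $g^{-1}$ from (b). Thus $\xi=G(\eta)$, and $G^{-1}$ continues $g$ across $\xi$, a contradiction. ∎

## 5. Proof of Theorem 4

**Lemma 8.** *If $U$ is ergodic, then $\Theta$ is dense in $\mathbb T$.*

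*Proof.* By (F3) there is a point $\theta\in\Theta$. Suppose that $\Theta$ misses the closure of an open arc $I$. By (F4), we may assume that $\varphi$ is bounded on the two radii that bound the open sector $S$ spanned by $I$.

Fix $n\ge0$, and choose $R$ with $|f^n\circ\varphi|<R$ on these radii. Let $Y$ be the component of $U\cap\{|z|>R\}$ that contains a tail of the curve $\varphi(r\theta)$.

We claim that $f^n(\varphi(S))$ misses $Y$. Otherwise, take $z\in\varphi(S)$ and a piecewise analytic curve in $Y$ from $f^n(z)$ to $\infty$. Lift this curve under $f^n$, starting at $z$, as far as possible. The maximal lift tends to $\infty$: if it had a finite limit point, it would land there and could be continued, since $f^n$ is locally a power map. The lift lies in $U$, and by the choice of $R$ it stays in $\varphi(S)$. Now (F3) gives a point of $\Theta$ in $\overline I$, a contradiction.

Thus $g^n(S)$ omits an open set containing a tail of the radius at $\theta$. By (F6), $g^n$ is analytic on $I$ and $\theta\notin g^n(I)$. Hence $O=\bigcup_{n\ge0}g^n(I)$ is an open subset of the interval $\mathbb T\setminus\{\theta\}$. The map $g$ is analytic on $O$, being locally $g^{n+1}\circ(g^n)^{-1}$. It maps each component of $O$ strictly increasingly into a component of $O$.

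Choose an open arc $A\subset O$ as follows. If no component of $O$ is mapped into itself by an iterate of $g$, let $A$ be any component. Otherwise take a component $A_0$ with $g^k(A_0)\subset A_0$, where $k\geq1$ is minimal. If $g^k$ is the identity on $A_0$, put $A=A_0$. If not, let $A$ be the open arc between some $x\in A_0$ and $g^k(x)\ne x$.

In each case, monotonicity shows that $g^i(x)=g^j(y)$ with $x,y\in A$ implies $x=y$. So two disjoint open subarcs of $A$ have disjoint grand orbits under $g^*$. These are completely invariant Borel sets of positive measure, contradicting ergodicity. ∎

**(a)** By compactness of $\overline{\mathbb D}$, the sets $X_\xi$ cover $\partial U$. Given $\xi\ne\eta$, choose two points of $\Theta$ that separate them on $\mathbb T$. The images of the two corresponding radii, together with $\infty$, form a Jordan curve in $U\cup\{\infty\}$. Both sides of this curve meet $U$, so the images of the two sectors lie on different sides. Hence so do $X_\xi$ and $X_\eta$.

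It follows that $\varphi^{-1}(u)$ has a single limit as $u\to z\in\partial U$. This gives the continuous extension $\psi$.

**(b)** The separation just obtained shows that each $X_\xi$ is a union of quasi-components of $\partial U$. It remains to count them.

Let $a,b\in\partial U$ lie in different quasi-components. There is a smooth function $\chi:\mathbb C\to[0,1]$ with $\chi(\partial U)\subset\{0,1\}$, $\chi(a)=0$ and $\chi(b)=1$. Let $t\in(0,1)$ be a regular value. Each component of $\chi^{-1}(t)$ is a Jordan curve or a simple curve tending to $\infty$ at both ends.

A path from $a$ to $b$ transversal to $\chi^{-1}(t)$ crosses it an odd number of times. So some component $L$ separates $a$ from $b$. It meets the connected set $U\cup\{a,b\}$ and misses $\partial U$, so $L\subset U$. By (F3), $\varphi^{-1}(L)$ accumulates on $\mathbb T$ in a set $Z\subset\Theta$ of at most two points. Every other point of $\mathbb T$ has a neighbourhood in $\mathbb D$ that $\varphi$ maps to one side of $L$. Consequently:

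$(*)$ As $\eta$ ranges over a component of $\mathbb T\setminus Z$, all the sets $X_\eta$ lie on the same side of $L$.

If $\xi\notin\Theta$, then $(*)$ shows that $a$ and $b$ cannot both lie in $X_\xi$.

Now let $\xi\in\Theta$. By (F4) and the continuity of $\psi$, each point of $X_\xi$ is a limit of points $z_k\in X_{\xi_k}$, where $\xi_k\ne\xi$ and $\xi_k\to\xi$ from one side. Among any three points of $X_\xi$, two are obtained from the same side. By $(*)$, no curve $L$ as above separates these two. So they lie in the same quasi-component.

**(c)** Here $g$ is conjugate to an irrational rotation, so $U$ is automatically ergodic. By continuity, $\psi\circ f=g\circ\psi$ on $\overline U$. Since $g$ has no periodic point on $\mathbb T$, $f$ has none on $\partial U$. ∎

## 6. Proof of Theorem 3

The idea is that one cluster set is a half-line passing through the asymptotic value $1$. Pulling it back breaks it into three pieces.

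**Step 1: the basin.** Write
$$f(z)=\exp\big(3(e^z-1)^2-3\big).$$
The Taylor coefficients at $0$ are nonnegative. So $|f(z)|\le f(|z|)$, and $f$ is increasing and strictly convex on $[0,\infty)$. We have
$$f(0)=e^{-3}>0,\qquad f(\log\tfrac32)=e^{-9/4}<\log\tfrac32,\qquad f(\log2)=1>\log2 .$$
Hence $f$ has exactly two positive fixed points $q$ and $p$. They satisfy $e^{-3}<q<p<\log2$ and $0<f'(q)<1<f'(p)$.

Let $U$ be the immediate basin of $q$. It is ergodic, as is every invariant attracting basin [DM]. It contains the forward invariant disc $D(0,p)$ and misses the forward invariant half-line $[p,\infty)$. The lines $\mathbb R\pm\pi i$ are mapped into $(1,\infty)$, so they also miss $U$. Therefore
$$U\subset\Sigma:=\{|\operatorname{Im}z|<\pi\}\setminus[\log2,\infty).$$

**Step 2: symmetries.** Normalise $\varphi(0)=0$ and $\varphi'(0)>0$. Since $f$ is real, $\varphi$ commutes with complex conjugation. So $\varphi$ maps $(-1,1)$ increasingly onto $U\cap\mathbb R$, and $\varphi^*(1)=p$.

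The exponential maps $\Sigma$ conformally onto $\mathbb C\setminus((-\infty,0]\cup[2,\infty))$. Hence $\iota(z)=\operatorname{Log}(2-e^z)$ is a conformal involution of $\Sigma$. It satisfies $\iota(0)=0$, $\iota'(0)=-1$ and $f\circ\iota=f$. It follows that $\iota(U)=U$ and
$$\varphi(-\zeta)=\iota(\varphi(\zeta)).\tag{2}$$
In particular, $\varphi^*(-1)=p':=\log(2-e^p)$ is finite.

**Step 3: $X_1=[p,\infty)$.** For $\operatorname{Re}z>e^{-3}$, define, with principal branches,
$$u(z)=\sqrt{1+\tfrac13\operatorname{Log}z},\qquad F(z)=\operatorname{Log}(1+u(z)).$$
Then $f\circ F=\mathrm{id}$, $F(p)=p$, and
$$F'(z)=\frac1{6z\,u(z)(1+u(z))}.$$
Choose $b\in(q,p)$ so close to $p$ that $\kappa:=F'(b)<1$. The points $F^n(b)$ increase to $p$.

On the half-plane $\Pi=\{\operatorname{Re}z\ge b\}$ we have $\operatorname{Re}u\ge\sqrt{\operatorname{Re}(u^2)}\ge u(b)$. Hence $|F'|\le\kappa$ and $\operatorname{Re}e^{F}\ge e^{F(b)}>e^b$ on $\Pi$. So $F$ maps $\Pi$ into the closed set
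$$H:=\{\operatorname{Log}w:\operatorname{Re}w\ge e^b\}\subset\Pi\cap\{|\operatorname{Im}z|<\pi/2\}.$$

On $\partial H$ we have $e^z=e^b+iy$ with $y\in\mathbb R$, so $|f(z)|=f(b)e^{-3y^2}<p$. Thus the curve $\partial H$ lies in the Fatou set. It passes through $b$, so it lies in $U$. In particular, $\infty$ is accessible from $U$.

Since $f^n\circ F^n=\mathrm{id}$, we have $F^n(z)\to\infty$ as $z\to\infty$ in $H$. So $F^n(H)$ is a closed neighbourhood of $p$, bounded by the curve $F^n(\partial H)$, which tends to $\infty$ at both ends. This curve lies in the Fatou set and passes through $F^n(b)$, so it lies in $U$. By (F3), its preimage under $\varphi$ stays away from the point $1\notin\Theta$. Since $\varphi^*(1)=p$, we conclude that $X_1\subset F^n(H)$ for every $n$.

For $z\in H$ we have
$$|F^n(z)-F^n(\operatorname{Re}z)|\le\kappa^n\pi/2,\qquad F^n(\operatorname{Re}z)\in[F^n(b),\infty).$$
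Letting $n\to\infty$ gives $X_1\subset[p,\infty)$. The set $Cl(\varphi,1)$ is connected and contains $p$. It also contains $\infty$, since $\Theta$ is dense by Lemma 8. Hence $X_1=[p,\infty)$.

**Step 4: the set $X_{-1}$.** Suppose $\zeta_k\to1$ and $\varphi(-\zeta_k)\to z\in\mathbb C$. Then $|\operatorname{Im}z|\le\pi$. The points $\varphi(\zeta_k)$ eventually lie in $H$, and by (2) their exponentials tend to $2-e^z$. So they converge to a point of $X_1$, which gives $2-e^z\in[e^p,\infty)$. Thus
$$z\in(-\infty,p']\cup(\mathbb R+\pi i)\cup(\mathbb R-\pi i).$$

Conversely, let $x\in[p,\infty)$, and choose $\zeta_k\to1$ with $\varphi(\zeta_k)\to x$.

If $x<\log2$, then (2) gives $\log(2-e^x)\in X_{-1}$. These points fill $(-\infty,p']$.

If $x>\log2$, the points $\varphi(\zeta_k)$ are eventually non-real. By conjugation symmetry, we may take them all in the upper half-plane, or all in the lower one. Then (2) shows that both points $\log(e^x-2)\mp\pi i$ lie in $X_{-1}$. These points fill the two lines. ∎

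**Remark.** By Theorem 4(b), the three pieces of $X_{-1}$ are distinct components of $\partial U$ that together form one quasi-component. No curve in $U$ separates them. This locates the error in [JF]: the proof of their Proposition 3.10, which is also quoted in [J3], uses the claim that distinct components of the non-compact set $\partial U$ can always be separated by such a curve. Theorems 1, 2 and 4(c) show that Theorem D, Theorem C and Corollary B of [JF] remain true.

## References

[Ba] D. Bargmann, *Iteration of inner functions and boundaries of components of the Fatou set*, in: Transcendental Dynamics and Complex Analysis, LMS Lecture Note Ser. 348 (2008), 1–36.

[BD] I. N. Baker and P. Domínguez, *Boundaries of unbounded Fatou components of entire functions*, Ann. Acad. Sci. Fenn. Math. 24 (1999), 437–464.

[Be] W. Bergweiler, *Iteration of meromorphic functions*, Bull. Amer. Math. Soc. 29 (1993), 151–188.

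[BFR] W. Bergweiler, N. Fagella and L. Rempe-Gillen, *Hyperbolic entire functions with bounded Fatou components*, Comment. Math. Helv. 90 (2015), 799–829.

[DM] C. Doering and R. Mañé, *The dynamics of inner functions*, Ensaios Matemáticos 3 (1991), 1–79.

[Ga] J. B. Garnett, *Bounded Analytic Functions*, Academic Press, 1981.

[J1] A. Jové, *Periodic boundary points for simply connected Fatou components of transcendental maps*, arXiv:2404.11094.

[J2] A. Jové, *Pesin theory for transcendental maps and applications*, arXiv:2410.19703.

[J3] A. Jové, *Boundaries of hyperbolic and simply parabolic Baker domains*, arXiv:2410.19726.

[JF] A. Jové and N. Fagella, *Boundary dynamics in unbounded Fatou components*, arXiv:2307.11384. Numbering refers to the arXiv version.

[JP] A. Jové and Ł. Pawelec, *Boundaries of Baker domains of entire functions. A finer approach*, arXiv:2605.05184.

[Po] Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Springer, 1992.

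[PZ] F. Przytycki and A. Zdunik, *Density of periodic sources in the boundary of a basin of attraction for iteration of holomorphic maps: geometric coding trees technique*, Fund. Math. 145 (1994), 65–77.
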